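\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Ms}{M^{s}}
\newcommand{\Msr}{M^{s+r}}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\WEL}{\mathit{WEL}}
\newcommand{\dmu}{\,d\mu(i)}

\begin{document}

\title{Why Offer Reservations? A short proof of the welfare theorem for
dual cloud markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A cloud provider with uncertain capacity can auction all of it in a spot
market, or can first let customers reserve at a fixed price. Hoy, Immorlica and
Lucier showed that, with risk-averse customers, the second design has weakly
higher welfare whenever the reservation price is at least the expected spot
price. We prove their theorem by one short chain of inequalities. The idea is
to sum welfare in both markets over the same customers, namely the winners of
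the spot-only market. This removes the need for a benchmark mechanism, a
division of customers into cases, or a count of the customers displaced by
reservations. The corresponding revenue comparison is obtained along the way.
\end{abstract}

\section{Introduction}

The capacity that a cloud provider can offer to small customers fluctuates with
the needs of its large ones. A spot market handles such fluctuations well: the
price moves until the market clears, and the machines go to the customers who
value them most. Yet providers such as Amazon also sell guaranteed instances at
a fixed ``on-demand'' price. We call such a purchase a \emph{reservation}. When
capacity is scarce, a customer holding a reservation may be served ahead of one
with a much higher value.

Does offering reservations then make the market worse? Hoy, Immorlica and
Lucier~\cite{HIL16} showed that, for risk-averse customers, it does not. Their
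main theorem states that if reserving costs at least the expected spot price,
then the equilibrium welfare of the dual (spot+reservation) market is at least
that of the spot-only market. In this paper we give a simpler proof of that
theorem.

\subsection{Results and Techniques}

We work in the model of~\cite{HIL16}, with a continuum of unit-demand bidders
and a random supply. We show that the dual market exceeds the spot-only market,
in both revenue and welfare, by at least the \emph{total premium}: the volume
of reservations times the difference between the reservation price and the
expected spot price. The hypothesis of~\cite[Theorem~1]{HIL16} makes this
premium non-negative, so their theorem follows in full.

The difficulty is that the two markets serve different bidders. The original
proof~\cite[Appendix~A.2]{HIL16} keeps track of the difference. It splits
welfare according to who reserves and whose value lies above the spot price,
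and introduces a benchmark in which some bidders pay more than their value at
no loss of utility. The benchmark is then compared with each market. For the
spot-only market this takes one estimate for bidders above the price and
another for those below it, in which the displaced winners are counted against
the low-value reservers who replace them.

Our proof never asks who is served in the dual market. Both markets sell the
same number of instances, so we may credit the dual market's spot price once to
each winner of the \emph{spot-only} market, whether or not she can afford that
price. To this credit we add the utility she would get by declining to reserve.
The sum is a non-decreasing function of the price, even beyond her value, and
reservations can only raise the price. The comparison therefore holds bidder by
bidder.

We keep the elementary observations of the original proof: reservations raise
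spot prices, reservers pay at least the spot price on average, every bidder may
decline to reserve, and a winner's payment plus utility increases with her
payment. What is new is the choice of the set over which to sum, which makes
the rest of that proof unnecessary. The revenue
comparison~\cite[Lemma~5]{HIL16}, originally derived from an inductive analysis
of increasing risk aversion, also reduces to one line. The entire argument is
in Section~\ref{sec:compare}.

As a separate observation, we show in Section~\ref{sec:premium} that the
hypothesis on the reservation price holds automatically if some supply is
always left for the spot market.

\subsection{Related Work}

The closest work is~\cite{HIL16}, to which the model and the theorem are due.
We know of no other proof of the theorem. Abhishek, Kash and Key~\cite{AKK12}
and Dierks and Seuken~\cite{DS22} compare fixed-price and spot sales of cloud
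resources in queueing models, with the provider's revenue or profit as the
objective.

A reservation resembles the buy price of a single-item auction. Mathews and
Katzman~\cite{MK06} study how risk attitudes affect such an option.
Hidv\'egi, Wang and Whinston~\cite{HWW06} show that a well-chosen buy price
raises the welfare of an English auction under risk aversion.

Bounding revenue and utilities separately, and adding the bounds over the
winners of a comparison allocation, is a standard technique, and we borrow it
here. It appears in the smooth mechanisms of Syrgkanis and Tardos~\cite{ST13},
the value and revenue covering of Hartline, Hoy and Taggart~\cite{HHT14}, and
the posted-price analysis of Feldman, Gravin and Lucier~\cite{FGL15}.
Kesselheim and Kodric~\cite{KK18} apply smoothness to risk-averse agents. In
those papers the technique gives an approximation to the optimal welfare,
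whereas here it compares two mechanisms without loss.

\section{Preliminaries}

One seller faces a continuum of bidders, each of whom wants one instance.

\textit{Utility structure.}
Bidder $i$ has a value $v_i\in[0,1]$ and a continuous, concave, non-decreasing
utility curve $u_i:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $u_i(0)=0$ and
$u_i'(0)=1$. Buying at a price $t\le v_i$ gives her utility $u_i(v_i-t)$. She
never buys at a higher price, and not buying gives her utility $0$. By
concavity, every chord of $u_i$ has slope at most $1$. We write
$z^+=\max\{z,0\}$.

\textit{Demand structure.}
The mass of a set $A$ of bidders is $\mu(A)$. The total mass is $1$, and no
single bidder affects prices. In~\cite{HIL16} there are finitely many types
$(v_i,u_i)$; we use this only in Section~\ref{sec:premium}.

\textit{Supply structure.}
The supply $q\in[0,1]$ is random, and is revealed after reservations are made.
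Expectations are over $q$.

\subsection{Auction Formats}

\begin{description}
\item[Spot ($\Ms$)]
Bidders bid their values, and all $q$ instances are sold at the clearing price
\begin{equation}\label{eq:p0}
p_0(q)=\max\bigl\{t\in[0,1] : \mu(\{i:v_i\ge t\})\ge q\bigr\}.
\end{equation}

\item[Spot+Reservation ($\Msr$)]
The seller posts a price $p_r$, at which a set $R$ of bidders, of mass
$T=\mu(R)$, chooses to reserve. As in~\cite[Section~4]{HIL16}, we assume
throughout that reservations can be honored: $q\ge T$ with probability $1$. The
other bidders bid their values for the remaining $q-T$ instances, which are
sold at the clearing price
\begin{equation}\label{eq:p1}
p_1(q)=\max\bigl\{t\in[0,1] : \mu(R\cup\{i:v_i\ge t\})\ge q\bigr\}.
\end{equation}
\end{description}
In both spot auctions, bids above the price win and bids below it lose. Bids
equal to the price are rationed so as to exhaust the supply; these bidders get
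utility $0$ either way.\footnote{These formulas spell out the pricing rule
behind Lemma~1 and Example~1 of~\cite{HIL16}. A spot auction with nothing to
sell has price $\infty$ there and $1$ here. This changes no outcome, and can
only weaken the hypothesis $p_r\ge\E[p_1]$. Section~\ref{sec:compare} uses only
that the prices clear the markets and that $p_1\ge p_0$, so it applies equally
if both markets use their lowest clearing price.}
We usually omit the argument $q$.

\textit{Solution concept: subgame-perfect equilibrium.}
Truthful bidding is dominant in the spot stage, so the only decision is whether
to reserve. Reserving gives bidder $i$ utility $u_i(v_i-p_r)$, and declining
gives her $\E[u_i((v_i-p_1)^+)]$. In equilibrium she takes the better option,
with ties broken arbitrarily. Her expected utility $U_i$ in $\Msr$ therefore
satisfies
\begin{equation}\label{eq:decline}
U_i\ \ge\ \E\bigl[u_i((v_i-p_1)^+)\bigr].
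\end{equation}

\subsection{Objectives}

The revenue $\REV$ of a mechanism is the expected total payment. Thus
\[
\REV(\Ms)=\E[qp_0],\qquad \REV(\Msr)=Tp_r+\E[(q-T)p_1].
\]
The welfare $\WEL$ is the revenue plus the total expected utility of the
bidders. The total premium paid by the reservers is
\[
\Pi=T\,(p_r-\E[p_1]).
\]

\section{Comparative Statics}

In this section we fix any equilibrium of $\Msr$ and compare it with $\Ms$,
first for revenue and then for welfare. We then illustrate the proof and
discuss the sign of the premium.

\subsection{Comparing Revenue and Welfare}\label{sec:compare}

\begin{lemma}\label{lem:revenue}
We have $p_1\ge p_0$ at every supply, and
\[
\REV(\Msr)=\E[qp_1]+\Pi\ \ge\ \REV(\Ms)+\Pi .
\]
\end{lemma}

\begin{proof}
Every $t$ that qualifies in~\eqref{eq:p0} also qualifies in~\eqref{eq:p1}, so
$p_1\ge p_0$. The equality is a rearrangement of the formula for $\REV(\Msr)$,
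and the inequality follows from $p_1\ge p_0$. \qed
\end{proof}

\begin{theorem}\label{thm:welfare}
Every equilibrium of $\Msr$ satisfies
\[
\WEL(\Msr)\ \ge\ \WEL(\Ms)+\Pi .
\]
In particular, if $p_r\ge\E[p_1]$ then $\WEL(\Msr)\ge\WEL(\Ms)$, which is
Theorem~1 of~\cite{HIL16}.
\end{theorem}

\begin{proof}
For every price $t\ge0$, affordable or not, let
\[
w_i(t)=t+u_i((v_i-t)^+).
\]
This function is non-decreasing: the chords of $u_i$ have slope at most $1$, so
raising $t$ by $\delta$ lowers the second term by at most $\delta$. Let
$W=W(q)$ be the set of winners in the spot-only market, so that $\mu(W)=q$.
Then
\begin{align*}
\WEL(\Msr)-\Pi
&=\E[qp_1]+\int U_i\dmu
  &&\text{by Lemma~\ref{lem:revenue}}\\
&\ge\E\Bigl[qp_1+\int_W u_i((v_i-p_1)^+)\dmu\Bigr]
  &&\text{by \eqref{eq:decline} and $u_i\ge0$}\\
&=\E\Bigl[\int_W w_i(p_1)\dmu\Bigr]
  &&\text{as $\mu(W)=q$}\\
&\ge\E\Bigl[\int_W w_i(p_0)\dmu\Bigr]
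  &&\text{as $p_1\ge p_0$.}
\end{align*}
The last expression adds up the payments and utilities of the winners in $\Ms$,
so it equals $\WEL(\Ms)$. \qed
\end{proof}

Concavity entered only through the bound on the slopes. The theorem thus holds
for all non-negative $1$-Lipschitz utility curves with $u_i(0)=0$, and for any
distribution of types.

\subsection{An Example: Soft Budgets}

We illustrate the proof in a market where reservations do displace higher-value
bidders. There are three types, each of mass $1/3$. High bidders have value $1$
and are risk-neutral. Middle bidders have value $1/2$ and utility curve
$\min\{z,1/10\}$, which in the terms of~\cite{HIL16} is a soft budget of $2/5$.
Low bidders have value $0$. The supply is $1/2$ with probability $1/4$ and is
$1$ otherwise. Let $p_r=2/5$.

Suppose that exactly the middle bidders reserve. At full supply $p_0=p_1=0$,
and at half supply $p_0=1/2$ and $p_1=1$. This is an equilibrium: a high bidder
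gets $3/4$ by declining and $3/5$ by reserving, while a middle bidder gets
$3/40$ and $1/10$ respectively.

At half supply, $W$ consists of all the high bidders and half of the middle
ones. The dual market instead serves all the middle bidders and half of the
high ones. The proof ignores this exchange, and credits $w_i(p_1)=1$ to every
member of $W$. Here $\Pi=1/20$, and the chain of inequalities reads
\[
\WEL(\Msr)-\Pi=\frac{98}{240}\ \ge\ \frac{96}{240}\ \ge\ \frac{91}{240}
=\WEL(\Ms).
\]

\subsection{The Sign of the Premium}\label{sec:premium}

The condition $p_r\ge\E[p_1]$ is an assumption in~\cite{HIL16}. The next lemma,
which was not needed above, shows that it can fail only if reservations
sometimes use up the whole supply. The proof is in the Appendix.

\begin{lemma}\label{lem:premium}
Suppose there are finitely many types. In any equilibrium of $\Msr$ in which
$q>T$ with probability $1$, we have $p_r\ge\E[p_1]$.
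\end{lemma}

The intuition is that the highest spot price is the bid of someone who chose
not to reserve. She can afford every spot price, so if reserving were cheaper
on average, it would save her money and remove her risk. Combining
Lemma~\ref{lem:premium} with Lemma~\ref{lem:revenue} and
Theorem~\ref{thm:welfare}, every such equilibrium has at least the revenue and
the welfare of the spot-only market, with no further condition on $p_r$.

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:premium}}

\begin{proof}
Fix a supply $q>T$. By~\eqref{eq:p1}, the non-reservers with value at least
$p_1$ have mass at least $q-T$. Those with value above $p_1$ have mass less
than $q-T$. Indeed, if $p_1=1$ there are none. Otherwise, since there are
finitely many values, they are exactly the non-reservers with value at least
$t$, for $t$ slightly above $p_1$, and such a $t$ does not qualify
in~\eqref{eq:p1}. Hence a positive mass of non-reservers has value exactly
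$p_1(q)$.

In particular, $p_1$ almost surely lies in the finite set of values. Let $v$ be
the largest value that it takes with positive probability, and choose a
non-reserver with value $v$ and utility curve $u$. Her surplus $Z=v-p_1$ is
almost surely non-negative, and is zero with positive probability. Her expected
utility is $\E[u(Z)]$.

Suppose that $p_r<\E[p_1]$. Reserving would give her the sure surplus
$d=v-p_r>\E[Z]\ge0$. Since $u$ is concave and non-decreasing, there is a
$c\ge0$ such that
\[
u(z)\le u(d)+c\,(z-d)\qquad\text{for all } z\ge0 .
\]
If $c>0$, taking expectations gives $\E[u(Z)]<u(d)$. If $c=0$, then
$u(Z)\le u(d)$ almost surely, and $u(Z)=0$ with positive probability. As
$u(d)>0$ (because $u'(0)=1$ and $u$ is non-decreasing), again $\E[u(Z)]<u(d)$.
In both cases she strictly prefers to reserve, contradicting equilibrium. \qed
\end{proof}

\end{document}
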